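\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{CIH}{Condition (IH$^*$)}
\newtheorem*{CLB}{Condition (LB)}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathscr L}
\newcommand{\cLt}{{}^t\!\mathscr L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title[Green's matrix in arbitrary domains]{Global estimates for Green's matrix of parabolic systems in arbitrary domains, with a sharp ellipticity threshold in two dimensions}
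\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cho, Dong, and Kim derived Gaussian bounds for the Green's matrix of a parabolic system from an interior H\"older estimate together with a boundedness estimate up to the boundary. We remove the boundary hypothesis. A H\"older estimate in the whole space gives, in every domain, a Gaussian bound multiplied by the exponential of a Wiener integral. For small $L^\infty$-perturbations of diagonal systems the exponent is negative, so Aronson's bound holds in every domain. For time independent planar systems with $\|A-I\|\le k<1$, Aronson's bound holds for all domains and coefficients if and only if $k\le 1/\sqrt2$. For larger $k$ it holds up to a logarithm of the distance to the boundary, raised to the optimal power $\frac12-k\sqrt{1-k^2}$.
\end{abstract}
\maketitle

\section{Introduction}

The regularity theory of Nash \cite{Nash} and Moser \cite{Moser} led to Aronson's Gaussian bounds \cite{Ar} for scalar parabolic equations with measurable coefficients. By the maximum principle, the upper bound passes to the Dirichlet Green's function of any domain. Systems have no maximum principle, and the boundary becomes a separate difficulty.

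We consider the system
\begin{equation}\label{sys}
\cL u=u_t-\dv(A(t,x)Du),\qquad u=(u^1,\dots,u^m),
\end{equation}
in $\R\times\Omega$, where $\Omega\subset\R^n$ is an arbitrary domain. The coefficient $A$ is a measurable function on $\R^{n+1}$ whose values are linear maps of $\R^{mn}$, and
\begin{equation}\label{ell}
A\xi\cdot\xi\ge\nu|\xi|^2,\qquad |A\xi|\le\nu^{-1}|\xi|.
\end{equation}
The question is whether the Green's matrix obeys
\begin{equation}\label{gauss}
|\cG(t,x,s,y)|\le C(t-s)^{-n/2}\exp\{-\kappa|x-y|^2/(t-s)\},\qquad t>s.
\end{equation}

In $\R^n$, Hofmann and Kim \cite{HK} showed that \eqref{gauss} is equivalent to a local boundedness estimate; see \cite{AE,Ba} for more general operators. The main theorem of Cho, Dong, and Kim \cite[Theorem~3.1]{CDK12} gives \eqref{gauss} in a domain under two hypotheses: an interior H\"older estimate (IH), and a boundedness estimate (LB) up to the boundary. They also proved that (LB) is necessary. The problem is therefore to decide when (LB) is true.

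For merely measurable coefficients, the positive results that we know of require a thick complement. Small perturbations of real scalar operators were treated in $\R^n$ in \cite{Au,HK}, in Lipschitz domains in \cite{AT}, and under an exterior measure condition in \cite[Corollary~4.9]{CDK12}; see also \cite{EHRT}. The most general result appears to be that of B\"ohnlein, Ciani, and Egert \cite{BCE}, for time independent complex equations in open sets with locally $2$-fat complement. These proofs perturb a boundary H\"older estimate, which is false in a general domain even for the heat equation. Ouhabaz \cite{Ou} allows arbitrary domains, but imposes a structural condition on the imaginary parts of the coefficients. In the plane, the global logarithmic bound for the elliptic Green's matrix is known in Lipschitz domains \cite{DM} and under (LB) \cite{CDK12}. In rough planar domains the estimate of \cite{DK} is an interior one.

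Our results assume nothing about $\Omega$. Let $W(x,r)$ be the Wiener integral of $\R^n\setminus\Omega$ at $x$ up to the radius $r$.
\begin{enumerate}
\item If the H\"older estimate holds in the whole space, then, up to the scale at which it holds, \eqref{gauss} is valid with the extra factor $\exp\{\beta W(x,\sqrt{t-s})+\beta W(y,\sqrt{t-s})\}$ (Theorem~\ref{thm1}).
\item If $A$ is close to a diagonal system, one can take $\beta<0$. Thus (LB) and \eqref{gauss} hold in every domain, with constants independent of the domain (Theorem~\ref{thm2}).
\item If $n=2$ and $A=A(x)$, the H\"older estimate is automatic \cite{Kim}, yet (LB) can fail. We find the exact ellipticity threshold for (LB), and the optimal exponent in the bound that replaces \eqref{gauss} beyond the threshold (Theorems~\ref{thm3} and~\ref{thm4}).
\end{enumerate}
The key to (1) is that a portion of the boundary of relative capacity $\gamma$ changes the mean of a solution by $O(\gamma)$, although it changes the energy norm by $O(\sqrt\gamma)$. We deduce (2) from (1) by the Schwarz lemma in the perturbation parameter. For (3) we follow the mean and the flux of a solution from scale to scale and construct a Lyapunov function for this pair.

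Section~\ref{s2} fixes the notation. The main theorems are stated in Section~\ref{s3}, applied in Section~\ref{s4}, and proved in Section~\ref{s5}. Section~\ref{s6} treats planar domains, and the Appendix contains three elementary lemmas.

We close with some remarks on sources and limitations. Wiener type decay for scalar equations is classical \cite{Ma15,Zi}. For systems, Luo and Maz'ya \cite{LM} proved a Wiener test for the three dimensional Lam\'e system in a range of elastic constants. Analytic dependence on the coefficients was studied in \cite{AT}. Our counterexample rests on the fact, familiar from homogenization \cite{CM}, that tiny holes act like a zero order term. We do not determine the exact threshold when $n\ge3$ or when $A$ depends on $t$.

\section{Notation and Definitions}\label{s2}

\subsection{Basic notation}
We follow \cite{CDK12}. Points are $X=(t,x)$ and $Y=(s,y)$, with distance $|X-Y|_p=\sqrt{|t-s|}\vee|x-y|$. The ball for this distance is $Q_r(X)$, and $Q_r^-(X)$, $Q_r^+(X)$ are its past and future halves. We write $d_x=\operatorname{dist}(x,\partial\Omega)$ and, when the center is understood,
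\[
\av g_r=\Bigl(\fint_{Q_r^-}|g|^2\Bigr)^{1/2}.
\]
The essential supremum of the operator norm of $A$ is $\|A\|$. The adjoint operator is $\cLt=-\partial_t-\dv A^TD$. It has the same form as $\cL$ after reversing time, so we prove local estimates for $\cL$ only. A complex system is regarded as a real system of size $2m$.

\subsection{Capacity}
Put
\[
\gamma(x,r)=r^{2-n}\inf\Bigl\{\int|D\varphi|^2:\ \varphi\in C_c^\infty(B_{2r}(x)),\ \varphi\ge1\text{ on }\overline{B_r(x)}\setminus\Omega\Bigr\},
\]
\[
W(x;r,R)=\int_r^R\gamma(x,\rho)\,\frac{d\rho}\rho,\qquad W(x,R)=W(x;0,R).
\]
Then $\gamma\le C(n)$, and $\gamma(x,r)=0$ for $r<d_x$. A cutoff and Poincar\'e's inequality give
\begin{equation}\label{mono}
\gamma(x,r)\le C\gamma(x',r')\quad\text{if }B_r(x)\subset B_{r'}(x'),\ r'\le4r.
\end{equation}
Hence $W$ is comparable, up to an additive constant, to the sum of $\gamma$ over radii in geometric progression with ratio $2$ or $4$. We use quasicontinuous representatives. Recall that a function in $H^1(\R^n)$ lies in $H^1_0(\Omega)$ if and only if it vanishes quasi everywhere (q.e.) off $\Omega$; see \cite{MZ}.

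\subsection{Weak solutions}
A \emph{local solution in $Q_R^-$} is a function $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ on $Q_R^-$ that vanishes q.e.\ off $\Omega$ for a.e.\ $t$ and satisfies $\cL u=0$ weakly in $Q_R^-\cap(\R\times\Omega)$. Thus solutions are always extended by zero. Local solutions of $\cLt$ in $Q_R^+$ are defined in the same way.

\subsection{Green's matrix}
Under the condition (IH$^*$) below, the following facts hold by \cite[Theorem~2.7, Remark~2.12]{CDK08} and \cite[\S2.4, Lemma~8.2]{CDK12}. Every domain has a Green's matrix $\cG(X,Y)$, which is continuous off the diagonal and vanishes for $t<s$. It represents the solutions of the Cauchy--Dirichlet problems for $\cL$ and $\cLt$, and it has the semigroup property. The Green's matrix $\Gamma$ of $\R^n$ satisfies
\begin{equation}\label{Gam}
|\Gamma(X,Y)|\le C|X-Y|_p^{-n}\quad\text{for }0<|X-Y|_p<R_c/2.
\end{equation}

\section{Main results}\label{s3}

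The first condition is (IH) of \cite{CDK12} for the whole space. It does not involve $\Omega$. It holds, for example, if $A\in\mathrm{VMO}_x$, and it holds with $R_c=\infty$ if $n=2$ and $A=A(x)$; see \cite{CDK08,Kim}.

\begin{CIH}
There are $\mu_0\in(0,1]$, $R_c\in(0,\infty]$, and $C_0$ such that every weak solution of $\cL u=0$ in any cylinder $Q_R^-$ with $R<R_c$ satisfies
\[
|u(X)-u(X')|\le C_0(|X-X'|_p/R)^{\mu_0}\av u_R\quad\text{for }X,X'\in Q^-_{R/2}.
\]
The same holds for $\cLt$ in $Q_R^+$.
\end{CIH}

The second condition is the one we wish to dispense with.

\begin{CLB}
There are $R_{max}\in(0,\infty]$ and $N_0$ such that every local solution in $Q_R^-$ with $R<R_{max}$ satisfies $\sup_{Q^-_{R/2}}|u|\le N_0\av u_R$. The same holds for $\cLt$ in $Q_R^+$.
\end{CLB}

\begin{theorem}\label{thm1}
Assume \textup{(IH$^*$)}, and let $\Omega$ be any domain. For $t>s$ and $x,y\in\Omega$, with $\rho=\sqrt{t-s}\wedge R_c$,
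\[
|\cG(t,x,s,y)|\le C\rho^{-n}\exp\Bigl\{\beta W(x,\rho)+\beta W(y,\rho)-\kappa\frac{|x-y|^2}{t-s}\Bigr\}.
\]
Here $\kappa=\nu^3/8$, and $C,\beta>0$ depend only on $n,m,\nu,\mu_0,C_0$.
\end{theorem}

Theorem~\ref{thm4} shows that the Wiener integrals cannot be omitted. Call $A_0$ \emph{diagonal} if its system consists of $m$ uncoupled real scalar equations. These equations may differ from one another, and their coefficients may be nonsymmetric and merely measurable in $(t,x)$.

\begin{theorem}\label{thm2}
There are $\varepsilon_0,c,C,\kappa>0$, depending only on $n,m,\nu$, with the following property. Let $A_0$ be diagonal and satisfy \eqref{ell}, let $\|A-A_0\|\le\varepsilon_0$, and let $\Omega$ be any domain. Then every local solution in $Q_R^-(X_0)$ satisfies
\begin{equation}\label{decay}
\av u_r\le Ce^{-cW(x_0;r,R)}\av u_R,\qquad 0<r<R.
\end{equation}
Consequently \textup{(LB)} holds with $R_{max}=\infty$, and for $t>s$, with $\rho=\sqrt{t-s}$,
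\begin{equation}\label{main2}
|\cG(t,x,s,y)|\le C\rho^{-n}\exp\Bigl\{-cW(x,\rho)-cW(y,\rho)-\kappa\frac{|x-y|^2}{t-s}\Bigr\}.
\end{equation}
\end{theorem}

\section{Some Applications of Main Results}\label{s4}

\subsection{Complex equations and triangular systems}
\begin{corollary}
The bound \eqref{gauss} holds in every domain, with constants independent of the domain, in each of the following cases.
\begin{enumerate}
\item[(a)] $\cL$ is a complex scalar operator and $\|\operatorname{Im}A\|$ is small in terms of $n$ and $\nu$.
\item[(b)] $\cL$ is a real system whose $i$-th equation involves only $u^1,\dots,u^i$.
\end{enumerate}
\end{corollary}
\begin{proof}
Case (a) is Theorem~\ref{thm2} with $m=2$. In case (b), the substitution $v^i=\varepsilon^iu^i$ makes the off-diagonal coefficients $O(\varepsilon)$.
\end{proof}

\subsection{Domains with thick complement}
The next corollary improves \cite[Corollary~4.9]{CDK12} in two ways. Capacity replaces measure, and the decay $(t-s)^{-n/2}$ persists for all times.

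\begin{corollary}
In the setting of Theorem~\ref{thm2}, suppose that $\gamma(z,r)\ge\gamma_0>0$ for all $z\in\partial\Omega$ and $r<R_a$. Then \eqref{gauss} holds with the additional factor
\[
\Bigl(1\wedge\frac{d_x}{R_a\wedge|X-Y|_p}\Bigr)^\mu\Bigl(1\wedge\frac{d_y}{R_a\wedge|X-Y|_p}\Bigr)^\mu,\qquad \mu=\mu(n,m,\nu,\gamma_0)>0.
\]
\end{corollary}
\begin{proof}
By \eqref{mono}, $\gamma(x,r)\ge c\gamma_0$ for $2d_x<r<R_a$. Hence $e^{-cW(x,\rho)}\le C(1\wedge d_x/(R_a\wedge\rho))^\mu$. Replacing $\rho=\sqrt{t-s}$ by $|X-Y|_p$ costs a power of $1+|x-y|/\rho$, which the Gaussian absorbs.
\end{proof}

\section{Proofs of Main Theorems}\label{s5}

\subsection{From local estimates to Gaussian estimates}
The following lemma is Davies's argument \cite{Da}, as used in \cite{HK,CDK12}. We record that it needs local estimates only at the two points involved.

\begin{lemma}\label{davies}
Assume \textup{(IH$^*$)}. Let $x,y\in\Omega$ and $0<\rho^2\le(t-s)/2$. Suppose that $|u(X)|\le N\av u_\rho$ for all local solutions in $Q_\rho^-(X)$, and that the analogous bound holds with a constant $N'$ for $\cLt$ in $Q^+_\rho(Y)$. Then
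\[
|\cG(X,Y)|\le CNN'\rho^{-n}e^{-\kappa|x-y|^2/(t-s)},\qquad\kappa=\nu^3/8.
\]
\end{lemma}
\begin{proof}
Let $\tau=(s+t)/2$ and $\psi(z)=\lambda(|z-y|\wedge|x-y|)$, where $\lambda\ge0$. Solutions of the Cauchy--Dirichlet problem satisfy $\frac d{dt}\|e^\psi u\|_2^2\le2\nu^{-3}\lambda^2\|e^\psi u\|_2^2$. Apply the hypothesis to the solutions that start at time $\tau$. By duality,
\begin{equation}\label{L2}
\|e^{\psi(x)-\psi}\,\cG(t,x,\tau,\cdot)\|_2\le CN\rho^{-n/2}e^{\lambda\rho+\nu^{-3}\lambda^2(t-s)/2}.
\end{equation}
The same bound, with $N'$, holds for $e^{\psi-\psi(y)}\cG(\tau,\cdot,s,y)$. Combine the two by the semigroup property and the Cauchy--Schwarz inequality, and take $\lambda=\nu^3|x-y|/(2(t-s))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
Cylinders are centered at $X_0=(t_0,x_0)$, and we omit $x_0$ from $\gamma$ and $W$. Let $u$ be a local solution. Let $\phi$ be a bounded weak solution of $\cLt\phi=f$ in the full cylinder, without regard to $\Omega$, where $f$ is bounded and $\phi$, $f$ vanish for $t>t_0$. For a scalar function $\eta$ put
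\[
\cB(\eta)=\int_{t<t_0}\Bigl(\eta\,u\cdot f-\eta_t\,u\cdot\phi+ADu\cdot(\phi\otimes D\eta)-A(u\otimes D\eta)\cdot D\phi\Bigr).
\]
Green's identity gives $\cB(\eta)=0$ if $\eta$ is a cutoff supported in $\R\times\Omega$. So $\cB$ measures the effect of the boundary. By a \emph{cutoff at scale $r$} we mean a smooth function with $|\eta|+r|D\eta|+r^2|\eta_t|\le C$.

\begin{lemma}\label{key}
Let $u$ be a local solution in $Q_{2r}^-$. Let $\eta$ and $\tilde\eta$ be cutoffs at scale $r$, compactly supported in $Q_r$ and $Q_{2r}$ respectively, with $\tilde\eta=1$ on $\supp\eta$. Then
\[
|\cB(\eta)|\le CNr^{n+1}\sqrt{\gamma(r)}\,\av{Du}_{2r},\qquad N=\sup_{\supp\tilde\eta}\,(|\phi|+r^2|f|).
\]
\end{lemma}
\begin{proof}
We may take $r=1$. Let $p$ be the capacitary potential from Lemma~\ref{cap}. With norms in $L^2(Q_2^-)$, that lemma gives
\begin{equation}\label{pp}
\|p\|+\|Dp\|\le C\sqrt\gamma,\qquad\|pu\|+\|u\otimes Dp\|\le C\|Du\|.
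\end{equation}

Put $\eta_0=\eta(1-p^2)$, which vanishes q.e.\ off $\Omega$, and $\phi_h(t)=\fint_t^{t+h}\phi$. Test the equation of $u$ with $\eta_0\phi_h$, and test the averaged equation of $\phi$ with $\eta_0u$. The second test function belongs to $L^2_tH^1_0$ by \eqref{pp}. Subtracting and letting $h\to0$, we obtain $\cB(\eta_0)=0$. Thus $\cB(\eta)=\cB(\eta p^2)$.

Next, test the equation of $\phi$ with $\tilde\eta^2p^2\phi$. Since $p$ does not depend on $t$, we get
\[
\|\tilde\eta pD\phi\|\le CN(\|p\|+\|Dp\|)\le CN\sqrt\gamma .
\]
Finally, $|D(\eta p^2)|\le C|\tilde\eta|\,p\,(p+|Dp|)$. Therefore
\[
|\cB(\eta p^2)|\le CN\|pu\|\|p\|+CN\|Du\|(\|p\|+\|Dp\|)+C(\|pu\|+\|u\otimes Dp\|)\|\tilde\eta pD\phi\|.
\]
By \eqref{pp}, each term is at most $CN\sqrt\gamma\,\|Du\|$.
\end{proof}

\begin{proposition}\label{growth}
Assume \textup{(IH$^*$)}. Every local solution in $Q_R^-$ with $R\le R_c$ satisfies
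\[
\av u_r\le Ce^{\beta W(r,R)}\av u_R,\qquad0<r<R.
\]
\end{proposition}
\begin{proof}
We may assume $R\le R_c/2$. Let $r_j=2^{-j}R$ and $\gamma_j=\gamma(r_j)$. Let $c_j$ be the mean of $u$ over $Q^-_{r_j}$, and put
\[
M_j=\fint_{Q^-_{r_j}}|u|,\qquad O_j=\fint_{Q^-_{r_j}}|u-c_j|,\qquad E_j=r_j\av{Du}_{r_j}.
\]
If $p$ is the capacitary potential at the radius $r_j$, then $w=u-(1-p)c_j$ vanishes off $\Omega$ in $Q^-_{r_j}$ and satisfies $\cL w=-\dv A(c_j\otimes Dp)$. Lemma~\ref{cacc}, applied to $u$ and to $w$, gives
\begin{equation}\label{EM}
\av u_{r_{j+1}}+E_{j+1}\le CM_j,\qquad E_{j+1}\le C(O_j+\sqrt{\gamma_j}M_j).
\end{equation}

Fix $J\ge3$. Let $f$ vanish outside $Q^-_{r_J}$ and satisfy $|f|\le r_J^{-n-2}$. Then $\phi(Y)=\int\Gamma(X,Y)^Tf(X)\,dX$ solves $\cLt\phi=f$ and vanishes after the time $t_0$. For $Y\in Q_{R/2}$ and $\rho=r_J\vee|Y-X_0|_p$, we have
\begin{equation}\label{phi}
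|\phi(Y)|\le C\rho^{-n},\qquad\text{and}\qquad|\phi(Y)|\le C\rho^{-n}(r_J/\rho)^{\mu_0}\ \text{ if }\textstyle\int f=0.
\end{equation}
The first bound follows from \eqref{Gam}. For the second we may assume $\rho\ge8r_J$, and we apply (IH$^*$) to $\Gamma(\cdot,Y)$ in $Q^-_{\rho/2}$. Put $\theta_j=1$ for general $f$, and $\theta_j=2^{-\mu_0(J-j)}$ if $\int f=0$.

Choose cutoffs $\zeta_j$ at scale $r_j$, compactly supported in $Q_{r_j}$ and equal to $1$ on $Q_{r_{j+1}}$. Write $\zeta_2=\sum_{j=2}^J\eta_j$, where $\eta_j=\zeta_j-\zeta_{j+1}$ for $j<J$ and $\eta_J=\zeta_J$. For $j<J$ we can choose $\tilde\eta_j$ to vanish on $Q_{r_{j+3}}$. Lemma~\ref{key} and \eqref{phi} then give
\[
|\cB(\eta_j)|\le C\theta_j\sqrt{\gamma_j}E_{j-1},\qquad 2\le j\le J.
\]
The difference $\cB(\zeta_2)-\int u\cdot f$ involves only derivatives of $\zeta_2$. By \eqref{EM}, \eqref{phi}, and the energy inequality for $\phi$, it is at most $C\theta_2M_0$ in absolute value. Taking the supremum over $f$ in the two cases, we find
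\begin{align}
M_J&\le CM_0+C\sum_{j=2}^J\sqrt{\gamma_j}E_{j-1},\label{MJ}\\
O_J&\le C2^{-\mu_0J}M_0+C\sum_{j=2}^J2^{-\mu_0(J-j)}\sqrt{\gamma_j}E_{j-1}.\label{OJ}
\end{align}
Both inequalities are trivial for $J\le2$.

Put $M_j^*=\max_{i\le j}M_i$ and $b_j=2^{-\mu_0j}+\sum_{i\le j}2^{-\mu_0(j-i)}\sqrt{\gamma_i}$. The first inequality in \eqref{EM} and \eqref{OJ} give $O_j\le Cb_jM_j^*$. The second inequality in \eqref{EM} then gives $E_{j-1}\le Cb_{j-2}M^*_{j-2}\le Cb_jM^*_{j-2}$. Now \eqref{MJ} becomes
\[
M_J^*\le CM_0+C\sum_{j=2}^Jb_j^2M^*_{j-2}.
\]
Young's convolution inequality gives $\sum_{j\le J}b_j^2\le C+C\sum_{j\le J}\gamma_j$. By the discrete Gronwall lemma, $M_J\le CM_0\exp(C\sum_{j\le J}\gamma_j)$. We conclude by \eqref{EM} and \eqref{mono}.
\end{proof}

If $x_0\in\Omega$, we may let $r\to0$ and obtain $|u(X_0)|\le Ce^{\beta W(x_0,R)}\av u_R$. Theorem~\ref{thm1} follows from Lemma~\ref{davies}, used with the radius $\rho/2$. \qed

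\subsection{Proof of Theorem~\ref{thm2}}\label{pf2}
\emph{Step 1: diagonal systems.} We first prove \eqref{decay} for $A=A_0$. It suffices to treat a local solution $v$ of one real equation $v_t=\dv(aDv)$. This case is classical, and we include a short proof.

By \cite{LSU}, $\sup_{Q^-_{R/2}}|v|\le C\av v_R$. Let $4r\le R/2$, $S=\sup_{Q^-_{4r}}v^2$, and $w=S-v^2\ge0$. The product of $v$ with any cutoff is an admissible test function. Hence
\[
w_t-\dv(aDw)=2aDv\cdot Dv\quad\text{in all of }Q^-_{4r}.
\]
The scalar Green's function of $B_{4r}$ is at least $cr^{-n}$ when $x,y\in B_{2r}$ and $r^2\le t-s\le4r^2$; see \cite{Ar}. Let $P=(t_0-4r^2,t_0-2r^2)\times B_{2r}$. The comparison principle and Lemma~\ref{cap} give
\[
\inf_{Q_r^-}w\ge c\fint_P(w+r^2|Dv|^2)\ge c\gamma(r)\fint_P(w+v^2)=c\gamma(r)S.
\]
Thus $\sup_{Q_r^-}v^2\le(1-c\gamma(r))\sup_{Q^-_{4r}}v^2$, and iteration yields \eqref{decay}.

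\emph{Step 2: a holomorphic family.} Write $A=A_0+\varepsilon B$ with $\|B\|\le1$ and $0\le\varepsilon\le\varepsilon_0$. For $z\in\mathbb C$, let $\cL_z$ be the complex system with coefficients $A_0+zB$. By Nash's theorem $\cL_0$ satisfies (IH$^*$) with $R_c=\infty$. This property is stable under small $L^\infty$-perturbations by Campanato's comparison argument; see \cite[Lemma~2.2]{CDK08} and \cite[Lemma~8.2]{CDK12}. So there is $z_0=z_0(n,m,\nu)>0$ such that $\cL_z$ satisfies (IH$^*$) with $R_c=\infty$, uniformly for $|z|\le z_0$. We require $\varepsilon_0\le z_0$.

Let $u$ be a local solution of $\cL=\cL_\varepsilon$ in $Q_R^-$. Let $w_z$ be the solution of
\[
\cL_zw_z=(z-\varepsilon)\dv(BDu)\quad\text{in }Q^-_{R/2}\cap(\R\times\Omega)
\]
with zero initial and lateral data. Then $u_z=u+w_z$ is a local solution of $\cL_z$ in $Q^-_{R/2}$, and $u_\varepsilon=u$. The energy inequality gives $\av{u_z}_{R/2}\le C\av u_R$. Applied to difference quotients in $z$, it also shows that $z\mapsto u_z\in L^2$ is holomorphic.

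\emph{Step 3: the Schwarz lemma.} Let $r\le R/2$ and $W=W(r,R)$. Proposition~\ref{growth} and Step~1 give
\[
\av{u_z}_r\le C_1e^{\beta W}\av u_R\quad(|z|\le z_0),\qquad\av{u_0}_r\le C_1e^{-cW}\av u_R.
\]
The Schwarz lemma, applied to $u_z-u_0$, yields
\[
\av u_r\le C_1\bigl(e^{-cW}+2\varepsilon z_0^{-1}e^{\beta W}\bigr)\av u_R.
\]
Fix $T>\ln2\cdot\sup\gamma$ with $C_1e^{-cT}\le1/4$. Then fix $\varepsilon_0$ with $2C_1\varepsilon_0z_0^{-1}e^{\beta T}\le1/4$. If $W(r,R)=T$, then $r<R/2$ and $\av u_r\le\frac12\av u_R$.

For general $r$, divide $(r,R)$ into consecutive intervals on which the Wiener integral equals $T$, and one last interval on which it is smaller. Using Proposition~\ref{growth} on the last interval, we obtain $\av u_r\le C2^{-W(r,R)/T}\av u_R$. This is \eqref{decay}. Letting $r\to0$ gives (LB), and Lemma~\ref{davies} gives \eqref{main2}. \qed

\section{Green's matrix for elliptic systems in two dimensional domains}\label{s6}

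In this section $n=2$, $A=A(x)$, $L=-\dv AD$, and
\begin{equation}\label{k}
\|A-I\|\le k<1.
\end{equation}
This is only a normalization, because \eqref{ell} implies $\|\nu^3A-I\|\le\sqrt{1-\nu^4}$. If $A$ is symmetric with eigenvalues in $[\lambda_1,\lambda_2]$, a multiple of $A$ satisfies \eqref{k} with $k=(\lambda_2-\lambda_1)/(\lambda_2+\lambda_1)$. The value $k=1/\sqrt2$ then corresponds to $\lambda_2/\lambda_1=3+2\sqrt2$.

Let $K(t,x,y)=\cG(t,x,0,y)$ be the Dirichlet heat kernel. Define
\[
\alpha=\alpha(k)=\begin{cases}0,&k\le1/\sqrt2,\\ \frac12-k\sqrt{1-k^2},&k>1/\sqrt2,\end{cases}
\qquad\Lambda(x,r)=\Bigl(1+\ln_+\frac r{d_x}\Bigr)^{\alpha}.
\]
Constants in the upper bounds depend only on $m$ and $k$.

\subsection{Main result}

\begin{theorem}\label{thm3}
Assume \eqref{k}, and let $\Omega\subset\R^2$ be any domain. For all $t>0$ and $x,y\in\Omega$,
\begin{equation}\label{K}
|K(t,x,y)|\le C\Lambda(x,\sqrt t)\Lambda(y,\sqrt t)\,t^{-1}e^{-\kappa|x-y|^2/t}.
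\end{equation}
If $k\le1/\sqrt2$, then \textup{(LB)} holds with $R_{max}=\infty$. If $k<1/\sqrt2$, then \eqref{decay} and \eqref{main2} hold as well.
\end{theorem}

\begin{theorem}\label{thm4}
Let $1/\sqrt2<k<1$ and $0\le\alpha'<\alpha(k)$. There are a domain $\Omega\subset B_1$ and a real symmetric $A$, with $m=2$ and satisfying \eqref{k}, for which \textup{(LB)} fails. For this example, if $\alpha$ is replaced by $\alpha'$, then \eqref{K} for $t\le1$ and \eqref{G} below are false for every choice of the constants. The same is true for a complex scalar equation.
\end{theorem}

Taking the product of this example with the heat equation on $\R^{n-2}$ shows that the smallness in Theorem~\ref{thm2} is needed in every dimension $n\ge2$.

\subsection{Applications}
Let $\varrho$ be the smaller of $|\Omega|^{1/2}$ and the width of $\Omega$. If $\varrho<\infty$, then $\|\varphi\|_2\le\varrho\|D\varphi\|_2$ on $H^1_0(\Omega)$, and $G=\int_0^\infty K\,dt$ is the Green's matrix of $L$; see \cite[Theorem~2.12, Lemma~3.1]{DK}.

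\begin{corollary}
Assume \eqref{k} and $\varrho<\infty$. Then for $x\ne y$ in $\Omega$,
\begin{equation}\label{G}
|G(x,y)|\le C\Lambda(x,\varrho)\Lambda(y,\varrho)\Bigl(1+\ln_+\frac\varrho{|x-y|}\Bigr).
\end{equation}
\end{corollary}
\begin{proof}
Use \eqref{K} for $t\le\varrho^2$. For $t>\varrho^2$, the semigroup property and Poincar\'e's inequality give
\[
|K(t,x,y)|\le Ce^{-ct/\varrho^2}\|K(\varrho^2/2,x,\cdot)\|_2\,\|K(\varrho^2/2,\cdot,y)\|_2.
\]
By \eqref{L2} with $\lambda=0$ and \eqref{parab} below, the product of the two norms is at most $C\Lambda(x,\varrho)\Lambda(y,\varrho)\varrho^{-2}$. Integrate in $t$.
\end{proof}

For $k\le1/\sqrt2$ this is the logarithmic estimate of \cite[\S6]{CDK12}, with the hypothesis (LB) removed.

\subsection{Proof of Theorem~\ref{thm3}}
The main step is an elliptic estimate.

\begin{proposition}\label{ellp}
Let $0\in\Omega$. Suppose that $u\in H^1(B_1)$ vanishes q.e.\ off $\Omega$ and that $Lu=0$ in $\Omega\cap B_1$. Then $|u(0)|\le C\Lambda(0,1)\|u\|_{H^1(B_1)}$.
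\end{proposition}

We may assume $k\ge1/\sqrt2$ and $\|u\|_{H^1(B_1)}\le1$. Pass to the conformal coordinates $x=e^{-s}(\cos\vartheta,\sin\vartheta)$. They preserve \eqref{k} and the Dirichlet integral. For integers $j\ge0$, let $Z_j=\{j<s<j+1\}$ and $\chi_j=0\vee(s-j)\wedge1$. Put
\[
\bar u_j=\fint_{Z_j}u,\qquad e_j=\int_{Z_j}|Du|^2,\qquad\cE_j=\sum_{i\ge j}e_i\le1.
\]
For $\varphi\in H_0^1(B_1)$ let $\cF(\varphi)=-\int ADu\cdot D\varphi$. Then $\cF(\varphi)=0$ whenever $\varphi$ vanishes q.e.\ off $\Omega$. Define the flux $F_j\in\R^m$ by $F_j\cdot\xi=\cF(\chi_j\xi)$ for constant vectors $\xi$. We have $|\bar u_0|\le C$ and
\begin{equation}\label{crude}
|F_j|\le C\sqrt{e_j},\qquad|\bar u_b-\bar u_a|^2\le C(b-a)\sum_{j=a}^be_j.
\end{equation}

For $v\in\R^m$ consider the cone $\cC(v)=\{\omega:\omega\cdot v\ge k|\omega||v|\}$. Call an orthogonal $m\times m$ matrix $T$ \emph{admissible} if $Tv\cdot v\ge k|v|^2$ for all $v$. For $v\ne0$, every unit vector of $\cC(v)$ equals $Tv/|v|$ for an admissible $T$, namely a plane rotation. By \eqref{k}, every admissible $T$ satisfies
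\begin{equation}\label{adm}
A\xi\cdot T\xi\ge0,\qquad AT\xi\cdot\xi\ge0\qquad(\xi\in\R^{2m}).
\end{equation}
Since $\cF(\chi_jTu)=0$, Poincar\'e's inequality gives
\[
F_j\cdot T\bar u_j=\cF\bigl(\chi_jT(\bar u_j-u)\bigr)=\int\chi_jADu\cdot TDu+O(e_j).
\]
Therefore
\begin{equation}\label{flux}
F_j\cdot\bar u_j\ge(1-k)\cE_j-Ce_j,\qquad F_j\cdot T\bar u_j\ge-Ce_j\quad\text{for admissible }T.
\end{equation}

The next lemma says that, up to errors, the mean decreases in all directions close to the flux, and the flux decreases in all directions close to the mean.

\begin{lemma}\label{block}
There is $c_0>0$ with the following property. Let $a<b$, $\ell=b-a$, $\Delta=\sum_{j=a}^be_j$, $\epsilon=e_a+e_b$, and $M=|\bar u_a|>0$. Suppose that $\ell\Delta\le c_0M^2$. Then, for unit vectors $\omega$,
\begin{align}
(\bar u_b-\bar u_a)\cdot\omega&\le C\bigl(\sqrt{\ell\epsilon}+\ell\Delta/M\bigr)&&\text{if }\omega\in\cC(F_b),\label{ba}\\
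M(F_b-F_a)\cdot\omega&\le C\bigl(\sqrt{\epsilon\Delta}+\sqrt\ell\,\Delta^{3/2}/M\bigr)&&\text{if }\omega\in\cC(\bar u_a).\label{bb}
\end{align}
If $k=1/\sqrt2$, then also
\begin{equation}\label{bc}
|\bar u_b|-|\bar u_a|\le C\bigl(\sqrt{\ell\epsilon}+\ell\Delta/M\bigr).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{crude} we can choose $c_0$ so that $|\bar u_j|\ge M/2$ for $a\le j\le b$. Let $Z=\{a<s<b+1\}$. We use the local form of Meyers's estimate \cite{Me}, \cite[Chapter~V]{Gi}. It provides $p_0>2$ such that a solution $v$ of $L$ or of its adjoint in $Z$, constant on each end, satisfies $\|Dv\|_{L^{p_0}(Z_j)}\le C\|Dv\|_{L^2(Z)}$. Write $[\varphi]=\max_j\|\varphi\|_{W^{1,p_0}(Z_j)}$. We claim that
\begin{equation}\label{react}
|\cF(\varphi)|\le C[\varphi]\Delta/M\quad\text{for }\varphi\in H_0^1(Z).
\end{equation}
By a partition of unity it suffices to prove this, with $e_j+e_{j+1}$ in place of $\Delta$, when $\varphi$ is supported in $\overline{Z_j\cup Z_{j+1}}\subset\overline Z$. The function $P=1\wedge(|u-\bar u_j|/|\bar u_j|)$ equals $1$ q.e.\ off $\Omega$. Hence
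\[
|\cF(\varphi)|=|\cF(P\varphi)|\le\frac CM\int\bigl(|Du|^2|\varphi|+|Du||u-\bar u_j||D\varphi|\bigr).
\]
The claim follows from the inequalities of H\"older and Sobolev--Poincar\'e.

Let $\eta=\chi_a-\chi_b$, and on $Z$ put $\hat u=\eta u+(1-\chi_a)\bar u_a+\chi_b\bar u_b$. This function equals $\bar u_a$ and $\bar u_b$ on the two ends of $Z$, and $\|D(\hat u-u)\|_{L^2(Z)}\le C\sqrt\epsilon$.

\emph{Proof of \eqref{ba} and \eqref{bc}.} Let $H$ consist of the $\psi\in H^1(Z)$ that vanish at $s=a$ and equal a constant $\psi^+$ at $s=b+1$. Given a unit vector $\omega$, the Lax--Milgram lemma provides $\phi\in H$ with
\[
\int_ZAD\psi\cdot D\phi=\psi^+\cdot\omega\quad\text{for all }\psi\in H.
\]
Put $\xi=\phi^+$. Then $\|D\phi\|_2\le C\sqrt\ell$ and $|\xi|+[\phi]\le C\ell$. Taking $\psi=T\phi$ and using \eqref{adm}, we get $T\xi\cdot\omega\ge0$ for all admissible $T$. The inverse of an admissible matrix is admissible, so
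\begin{equation}\label{xi}
\xi\cdot\omega'\ge0\quad\text{for all }\omega'\in\cC(\omega).
\end{equation}
Taking $\psi=\hat u-\bar u_a$ and using \eqref{react}, we get
\begin{align*}
(\bar u_b-\bar u_a)\cdot\omega&=-F_b\cdot\xi-\cF(\phi-\chi_b\xi)+O(\sqrt{\ell\epsilon})\\
&=-F_b\cdot\xi+O(\sqrt{\ell\epsilon}+\ell\Delta/M).
\end{align*}
If $\omega\in\cC(F_b)$, then $F_b\in\cC(\omega)$, and \eqref{xi} gives \eqref{ba}. If $k=1/\sqrt2$, take $\omega=\bar u_b/|\bar u_b|$. The cone $\cC(\omega)$ is now self-dual, so \eqref{xi} means that $\xi\in\cC(\bar u_b)$. By \eqref{flux}, $-F_b\cdot\xi\le C\ell e_b/M$. This gives \eqref{bc}.

\emph{Proof of \eqref{bb}.} Write $M\omega=T\bar u_a$ with $T$ admissible. Let $v$ solve $Lv=0$ in all of $Z$, with $w=\hat u-v\in H^1_0(Z)$. Then $\|Dv\|_2+\|Dw\|_2\le C\sqrt\Delta$. Moreover,
\[
w=\eta u-\eta\bar u_a+\varphi,\qquad\varphi=\bar u_a-v+\chi_b(\bar u_b-\bar u_a),\qquad[\varphi]\le C\sqrt{\ell\Delta}.
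\]
By \eqref{adm} and the identity $\cF(\eta Tu)=0$,
\begin{align*}
0\le\int_ZADw\cdot TDw&=\int_ZAD\hat u\cdot D(Tw)\le-\cF(Tw)+C\sqrt{\epsilon\Delta}\\
&=(F_a-F_b)\cdot T\bar u_a-\cF(T\varphi)+C\sqrt{\epsilon\Delta}.
\end{align*}
Now apply \eqref{react} to $T\varphi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ellp}]
Solutions are continuous in $\Omega$, so $\bar u_j\to u(0)$. Also $|\bar u_{j+1}-\bar u_j|\le C$ by \eqref{crude}. Let $M_*$ be a large integer depending only on $m$ and $k$.

\emph{Case 1: $k=1/\sqrt2$.} We show that $|\bar u_j|\le2M_*$ for all $j$. Otherwise there are $j_1<j_2$ with $|\bar u_{j_1}|\le M_*+C$, $|\bar u_{j_2}|\ge2M_*$, and $M_*\le|\bar u_j|\le3M_*$ on $[j_1,j_2]$. Partition the integers of $[j_1,j_2)$ into the intervals
\[
I_i=\{j_1\le j<j_2:\ 4^{-i-1}<\cE_j\le4^{-i}\},\qquad i\ge0.
\]
Indices with $\cE_j=0$ can be ignored, since $\bar u_{j+1}=\bar u_j$ for them. By \eqref{flux} and \eqref{crude}, $\cE_j\le CM_*\sqrt{e_j}$ on $I_i$. Since $\sum_{I_i}e_j\le4^{-i}$, it follows that $\#I_i\le CM_*^24^i$.

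Let $\ell=M_*2^i$. Choose a residue class modulo $\ell$ whose elements in $I_i$ satisfy $\sum e_j\le4^{-i}/\ell$. Apply \eqref{bc} between consecutive such elements. Apply \eqref{crude} on the two leftover pieces, which have length at most $\ell$. By the Cauchy--Schwarz inequality,
\begin{align*}
\sum_{j\in I_i}(|\bar u_{j+1}|-|\bar u_j|)&\le C\Bigl(\frac{\#I_i}\ell\,4^{-i}\Bigr)^{1/2}+C\frac{\ell4^{-i}}{M_*}+C\sqrt{\ell4^{-i}}\\
&\le C\sqrt{M_*}\,2^{-i/2}.
\end{align*}
Summing over $i$ gives $M_*-C\le C\sqrt{M_*}$, which is false for large $M_*$.

\emph{Case 2: $k>1/\sqrt2$.} Put $q=(1-\alpha)/\alpha>1$. We claim that
\begin{equation}\label{claim}
|\bar u_j|^{q-1}\cE_j\le C\quad\text{for all }j.
\end{equation}
It suffices to consider an index $j_*$ with $|\bar u_{j_*}|>M_*$ and $\cE_{j_*}>0$. Let $a_0$ be the last index before $j_*$ with $|\bar u_{a_0}|\le M_*$. Then $|\bar u_j|\ge M_*/2$ on $[a_0,j_*]$. Given $a_i\le j_*$, put
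\[
M_i=|\bar u_{a_i}|,\qquad\ell_i=\lceil M_i\rceil,\qquad I_i=[a_i,a_i+2\ell_i],\qquad\Delta_i=\sum_{j\in I_i}e_j\le1.
\]
Choose $a_{i+1}\in(a_i+\ell_i,a_i+2\ell_i]$ with $e_{a_{i+1}}\le\Delta_i/\ell_i$. Stop at the last $N$ with $a_N\le j_*$.

By \eqref{crude}, $|\bar u_j-\bar u_{a_i}|\le C\sqrt{M_i}\le M_i/10$ on $I_i$. Hence consecutive $M_i$ are comparable, $|\bar u_{j_*}|\le2M_N$, and each $j$ belongs to at most three of the $I_i$. With the convention $\Delta_{-1}=1$, we have $e_{a_i}\le C\Delta_{i-1}/M_i$ for $0\le i\le N$.

Let $U(v,F)=|F|S(v,F)^q$ be the function in Lemma~\ref{lyap}, and put $U_i=U(\bar u_{a_i},F_{a_i})$. For $i<N$ we apply Lemma~\ref{block} with $a=a_i$ and $b=a_{i+1}$. Writing $\tilde\Delta=\Delta_{i-1}+\Delta_i$, we have $\ell\le CM_i$, $\Delta\le\Delta_i$, and $\epsilon\le C\tilde\Delta/M_i$. The definition of $S$, \eqref{ba}, and $|F_b|\le C\sqrt\epsilon$ give
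\[
U(\bar u_b,F_b)-U(\bar u_a,F_b)\le CM_i^{q-1}\sqrt\epsilon\,\bigl(\sqrt{M_i\epsilon}+\Delta_i\bigr)\le CM_i^{q-3/2}\tilde\Delta.
\]
Next integrate $\nabla_FU(\bar u_a,\cdot)$ along the segment from $F_a$ to $F_b$. Lemma~\ref{lyap} and \eqref{bb} give
\[
U(\bar u_a,F_b)-U(\bar u_a,F_a)\le CM_i^{q-1}\bigl(\sqrt{\epsilon\Delta_i}+M_i^{-1/2}\Delta_i^{3/2}\bigr)\le CM_i^{q-3/2}\tilde\Delta.
\]
Since $U_0\le C$, we obtain $U_i\le C+C\Sigma$ for all $i\le N$, where $\Sigma=\sum_{i=0}^NM_i^{q-3/2}\Delta_i$. By Lemma~\ref{lyap} and \eqref{flux},
\[
V:=\max_{i\le N}M_i^{q-1}\cE_{a_i}\le C\max_{i\le N}\bigl(U_i+M_i^{q-1}e_{a_i}\bigr)\le C+C\Sigma.
\]
Choose $\delta\in(0,1]$ with $q-\frac32\le(1-\delta)(q-1)$. Since $\cE_j$ is nonincreasing,
\[
\Sigma\le V^{1-\delta}\sum_{i=0}^N\cE_{a_i}^{\delta-1}\Delta_i\le3V^{1-\delta}\sum_{j:\,\cE_j>0}\cE_j^{\delta-1}(\cE_j-\cE_{j+1})\le\frac3\delta V^{1-\delta}.
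\]
Hence $V\le C$, and \eqref{claim} follows.

Put $\ell_*=1+\ln_+(1/d_0)$. For $j\ge\ln(1/d_0)$, the interior H\"older estimate gives $|u(0)-\bar u_j|\le C\sqrt{\cE_j}$. With \eqref{crude}, it follows that $|u(0)-\bar u_j|\le C\sqrt{\ell_*\cE_j}$ for every $j$. If $|u(0)|>M_*\ell_*^\alpha$, then some $|\bar u_j|$ is comparable to $\ell_*^\alpha$. For that $j$, \eqref{claim} gives $\cE_j\le C\ell_*^{-\alpha(q-1)}=C\ell_*^{2\alpha-1}$. In either case $|u(0)|\le C\ell_*^\alpha$.
\end{proof}

We now pass to the parabolic estimate. Suppose first that $Lu=f\in L^2$ in $\Omega\cap B_1$, with $u$ vanishing off $\Omega$. We claim that
\begin{equation}\label{inh}
|u(0)|\le C\Lambda(0,1)\bigl(\|u\|_{L^2(B_1)}+\|f\|_{L^2}\bigr).
\end{equation}
For $f=0$ this follows from Proposition~\ref{ellp} and Caccioppoli's inequality. In general, let $f_j$ be the restriction of $f$ to $B_{2^{-j}}\setminus B_{2^{-j-1}}$, and solve $Lv_j=f_j$ in $H_0^1(\Omega\cap B_1)$. Then
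\[
\|v_j\|_{L^8}\le C\|Dv_j\|_{L^2}\le C\|f_j\|_{L^{8/7}}\le C2^{-3j/4}\|f\|_{L^2}.
\]
The homogeneous estimate, rescaled to $B_{2^{-j-1}}$, gives $|v_j(0)|\le C\Lambda(0,1)2^{-j/2}\|f\|_{L^2}$. The series $\sum v_j$ converges in $H^1$, and uniformly near $0$ by interior estimates. Applying the homogeneous estimate to $u-\sum v_j$ proves \eqref{inh}.

Now let $u$ be a local solution in $Q_1^-$. We estimate $u_t$ as in \cite{Kim}. After averaging in time, we may assume that $u_t$ is also a local solution. Let $\zeta$ be a cutoff supported in $Q_{3/4}$ and equal to $1$ on $Q_{1/2}$. The energy inequality for $u_t$ and the equation for $u$ give
\begin{gather*}
\sup_t\|\zeta^2u_t(t)\|_2+\|\zeta^2Du_t\|_2\le C\|\zeta u_t\|_2,\\
\|\zeta u_t\|_2^2=-\int ADu\cdot D(\zeta^2u_t)\le C\av u_1\|\zeta u_t\|_2.
\end{gather*}
Thus $u(t)$ and $u_t(t)$ are bounded in $L^2(B_{1/2})$ by $C\av u_1$ for $t$ near the top of the cylinder. Apply \eqref{inh} to $Lu=-u_t$ and rescale. Every local solution in $Q_R^-(X)$ with $x\in\Omega$ then satisfies
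\begin{equation}\label{parab}
|u(X)|\le C\Lambda(x,R)\av u_R.
\end{equation}
Lemma~\ref{davies} gives \eqref{K}. For $k\le1/\sqrt2$, \eqref{parab} gives (LB).

Finally, let $0<k<1/\sqrt2$ and write $A=I+kB$. Form the family $u_z$ of \S\ref{pf2} with $A_0=I$; it is holomorphic for $|z|<1$. Let $r\le R/4$. For $|z|=1/\sqrt2$, (LB) gives $\av{u_z}_r\le C\av u_R$. For $|z|\le\varepsilon_0$, Theorem~\ref{thm2} gives $\av{u_z}_r\le Ce^{-cW(r,R)}\av u_R$. Hadamard's three circles theorem yields \eqref{decay} at $z=k$, with a smaller $c$. Then \eqref{main2} follows as before. \qed

\subsection{Proof of Theorem~\ref{thm4}}
We identify the target $\R^2$ with $\mathbb C$. Note that $\alpha(\sin\theta)=\sin^2(\theta-\pi/4)$ for $\theta>\pi/4$. Choose $\theta\in(\pi/4,\arcsin k)$ so that $\delta=\theta-\pi/4$ satisfies $\alpha'':=\sin^2\delta>\alpha'$. Put
\[
b=e^{-i\theta}\cos\theta,\qquad\sigma=-ie^{i\delta}\sin\delta.
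\]
Then $|b-1|=\sin\theta<k$, $\operatorname{Re}\sigma=\alpha''<1/2$, and $1-\sigma=e^{i\delta}\cos\delta$. Hence
\begin{equation}\label{arg}
\arg\bigl(-b\sigma(1-\sigma)\bigr)=\theta.
\end{equation}

For $j\ge j_0$, with $j_0$ large, let $x_j=(e^{-j},0)$, $c_j=j^{\sigma-2}$, $\rho_j=j^{-2}e^{-j}$, and $D_j=B_{\rho_j}(x_j)$. Define
\[
\Theta(x)=\sum_{j\ge j_0}c_j\ln|x-x_j|-\frac{j_0^\sigma}\sigma,\qquad H_j(x)=\Theta(x)-c_j\ln|x-x_j|.
\]
Below, the $O$ and $o$ terms are uniform in $j_0$. Let $|x|=e^{-s}$ with $s\ge j_0$ and $x\notin\bigcup D_j$. Then $\ln|x-x_j|=-(j\wedge s)+O(e^{-|j-s|})$, except that for the nearest $j$ the error is $O(\ln j)$. Comparing sums with integrals, we find
\begin{equation}\label{Theta}
\Theta(x)=-\frac{s^\sigma}{\sigma(1-\sigma)}+O(1).
\end{equation}
On $D_j$ we have
\begin{equation}\label{H}
|DH_j|\le Ce^jj^{\alpha''-1}\le\frac Cj\,\frac{|c_j|}{|x-x_j|}.
\end{equation}

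Put
\[
u_j=\frac{c_j\ln\rho_j+H_j(x_j)}b,\quad\lambda_j=\Bigl|\frac{u_j}{c_j}\Bigr|\cos\theta,\quad b_j=\frac{\lambda_jc_j}{u_j},\quad r_j=\rho_je^{-\lambda_j}.
\]
By \eqref{Theta} and \eqref{H}, $c_j/u_j=-b\sigma(1-\sigma)j^{-2}(1+o(1))$. So $\lambda_j$ is comparable to $j^2$, and \eqref{arg} shows that $b_j\to\bar b$. Let
\[
\Omega=B_1\setminus\Bigl(\{0\}\cup\bigcup_j\overline{B_{r_j}(x_j)}\Bigr).
\]
Define $u=\Theta/b$ outside the discs $D_j$, and $u=0$ on the holes $B_{r_j}(x_j)$. For $r_j\le|x-x_j|\le\rho_j$, define
\[
u=u_j+\frac{c_j}{b_j}\ln\frac{|x-x_j|}{\rho_j}+\frac{|x-x_j|-r_j}{\rho_j-r_j}\cdot\frac{H_j(x)-H_j(x_j)}b.
\]
These definitions agree on the circles $|x-x_j|=\rho_j$ and $|x-x_j|=r_j$. The energy of $u$ in $\{|x|<e^{1-j_0}\}$ is at most $C\sum_j(j^{2\alpha''-2}+|c_j|^2\lambda_j)$, which is finite. Since a point has zero capacity, $u\in H^1(B_1)$ and $u$ vanishes q.e.\ off $\Omega$.

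Outside the discs, $D\Theta=bDu$. On the annuli, \eqref{H} gives $D\Theta=b_jDu+O(|Du|/j)$. Therefore, if $j_0$ is large,
\[
|D\Theta-Du|\le k|Du|\quad\text{a.e.\ in }\Omega.
\]
Put $A=I$ off $\Omega$ and wherever $D\Theta=Du$. Elsewhere let $A-I$ be $|D\Theta-Du|/|Du|$ times the reflection of $\R^4$ that takes the direction of $Du$ to the direction of $D\Theta-Du$. For a complex scalar equation, let $A-I$ instead be the complex rank one map that takes $Du$ to $D\Theta-Du$ and vanishes on the Hermitian orthogonal complement of $Du$. In both cases \eqref{k} holds and $ADu=D\Theta$. Thus $Lu=-\Delta\Theta=0$ in $\Omega$.

At the points $x=(-e^{-s},0)$ with $s$ large, we have $d_x=|x|$, and \eqref{Theta} gives
\begin{equation}\label{big}
|u(x)|\ge c\,(\ln(1/d_x))^{\alpha''}.
\end{equation}
So $u$ is an unbounded stationary local solution, and (LB) fails.

Take $\zeta\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$. For large $j_0$, $D\Theta$ does not vanish on the annulus $\frac12\le|x|\le\frac34$, so $A$ is smooth there. Hence $v=\zeta u\in H_0^1(\Omega)$ solves $Lv=f$, with $f$ bounded and supported in that annulus. We have
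\[
v=\int G(\cdot,y)f(y)\,dy\qquad\text{and}\qquad v=e^{-L}v+\int_0^1e^{-tL}f\,dt.
\]
Since $|\{x\in\Omega:d_x<\varepsilon\}|\le C\varepsilon$, every power of $\ln_+(1/d_x)$ is integrable. So either \eqref{G}, or \eqref{K} for $t\le1$, with the exponent $\alpha'$ would give $|v(x)|\le C(\ln(1/d_x))^{\alpha'}$ near the origin. This contradicts \eqref{big}. \qed

\section{Appendix}

\begin{lemma}\label{cap}
Let $p\in H_0^1(B_{2r})$ be the capacitary potential of $\overline{B_r}\setminus\Omega$, and let $\gamma=\gamma(r)$. Then $\|Dp\|_2+r^{-1}\|p\|_2\le C(r^{n-2}\gamma)^{1/2}$. If $v\in H^1(B_{2r})$ vanishes q.e.\ off $\Omega$, then, with norms taken over $B_{2r}$,
\[
\|v\otimes Dp\|_2+r^{-1}\|pv\|_2+r^{-1}\sqrt\gamma\,\|v\|_2\le C\|Dv\|_2.
\]
\end{lemma}
\begin{proof}
These facts are standard; the bound for the last term is Maz'ya's inequality. Recall that $0\le p\le1$, that $p=1$ q.e.\ on $\overline{B_r}\setminus\Omega$, and that $p$ is harmonic off this set. The first assertion is the definition of $\gamma$ together with Poincar\'e's inequality.

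Testing $\Delta p=0$ with $p(|v|\wedge N)^2$ and letting $N\to\infty$ gives $\|v\otimes Dp\|_2\le2\|Dv\|_2$. Poincar\'e's inequality in $H_0^1$ then bounds $pv$. Finally, let $\bar v$ be the mean of $v$. If $\bar v\neq0$, a cutoff times $|v-\bar v|/|\bar v|$ competes in the capacity. So $|\bar v|^2r^{n-2}\gamma\le C\|Dv\|_2^2$, and Poincar\'e's inequality completes the proof.
\end{proof}

\begin{lemma}\label{cacc}
Suppose that $w\in L^\infty_tL^2_x\cap L^2_tH^1_x$ on $Q_r^-$ vanishes q.e.\ off $\Omega$, and that $\cL w=\dv F$ in $Q_r^-\cap(\R\times\Omega)$. Then
\[
\av w_{r/2}+r\av{Dw}_{r/2}\le C\fint_{Q_r^-}|w|+Cr\av F_r.
\]
\end{lemma}
\begin{proof}
Let $r=1$ and $N=(n+4)/2$. Let $0\le\zeta\le1$ be a cutoff supported in $Q_1$ and equal to $1$ on $Q_{1/2}$. The energy inequality and the parabolic Sobolev inequality \cite[\S II.3]{LSU} give
\[
\|\zeta^Nw\|_{2+4/n}+\|D(\zeta^Nw)\|_2\le C\|\zeta^{N-1}w\|_2+C\|F\|_2.
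\]
By H\"older's inequality, $\|\zeta^{N-1}w\|_2\le\|\zeta^Nw\|_{2+4/n}^{1-1/N}\|w\|_1^{1/N}$. Now use Young's inequality.
\end{proof}

\begin{lemma}\label{lyap}
Let $1/\sqrt2<k<1$ and $q=(1-\alpha)/\alpha$, where $\alpha=\alpha(k)$. For $v,F\in\R^m$ put
\[
S(v,F)=\max\{v\cdot\omega:\ \omega\in\cC(F),\ |\omega|\le1\},\qquad U(v,F)=|F|S(v,F)^q.
\]
Then $U(v,\cdot)$ is Lipschitz on $\R^m$ and $C^1$ away from $0$, and
\[
|\nabla_FU|\le C|v|^q,\qquad\nabla_FU\in\cC(v),\qquad U(v,F)\ge c|v|^{q-1}\,v\cdot F.
\]
\end{lemma}
\begin{proof}
Write $k=\sin\theta$. Then $\cC(F)$ has half-angle $\pi/2-\theta$, and
\[
\frac{q-1}{q+1}=1-2\alpha=\sin2\theta.
\]
If $\psi$ is the angle between $v$ and $F$, then $S=|v|h(\psi)$. Here $h=1$ for $\psi\le\pi/2-\theta$, $h=0$ for $\psi\ge\pi-\theta$, and $h=\sin(\theta+\psi)$ in between. As $q>1$, the function $h^q$ is $C^1$, and it is constant near $0$ and $\pi$. This gives the regularity and the first bound. The last bound holds because $h\ge\cos\theta$ for $\psi\le\pi/2$.

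The cone condition is clear in the two outer ranges of $\psi$. In the middle range, identify the plane of $v$ and $F$ with $\mathbb C$, so that $v>0$ and $\arg F=\psi$. Then $\nabla_FU$ is a nonnegative multiple of
\[
g=e^{i\psi}\bigl(\sin(\theta+\psi)+iq\cos(\theta+\psi)\bigr).
\]
The condition $g\in\cC(v)$ is equivalent to $\operatorname{Re}(ge^{\pm i\theta})\ge0$. Since $\pi/2\le\theta+\psi\le\pi$, we have
\begin{align*}
2\operatorname{Re}(ge^{i\theta})&=(1-q)\sin2(\theta+\psi)\ge0,\\
2\operatorname{Re}(ge^{-i\theta})&=(q+1)\sin2\theta-(q-1)\sin2\psi=(q-1)(1-\sin2\psi)\ge0.\qedhere
\end{align*}
\end{proof}

\end{document}
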